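\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bc}{{\bf c}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The codewords of small weight\\ in the duals of projective geometric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the dual of the $p$-ary code of points and $k$-spaces of $\PG(m,q)$, $q=p^h$. Its lightest known codewords are differences of two linear blocking sets. Work on this code has concentrated on bounding its minimum weight, which lies between $q^{m-k}$ and $2q^{m-k}$.

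We show that in large characteristic linear sets account for all codewords of small weight. If $p\geq CK^4$, with $C$ an absolute constant, then the support of a codeword of weight at most $Kq^{m-k}$ is contained in a union of linear blocking sets, and fills almost all of each of them. This holds for all $m$, $k$ and $h$. Consequently the small weights cluster around the integer multiples of $q^{m-k}$, and every codeword of weight at most $(3-O(1/p))q^{m-k}$ is a scalar multiple of the difference of two linear blocking sets. The last bound is sharp apart from the implied constant.
\end{abstract}

\section{Introduction}

Let $q=p^h$ with $p$ prime, let $1\le k<m$, and put $d=m-k$. The code $\cC^{(k)}_{\PG}(m,q)$ is spanned over $\F_p$ by the characteristic vectors of the $k$-spaces of $\PG(m,q)$. A vector $\bc=(c_P)$ lies in the \textit{dual} code $\cC^{(k)}_{\PG}(m,q)^\perp$ when its coordinates sum to zero on every $k$-space. More generally, we call $\bc$ \textit{balanced} if this sum is the same on all $k$-spaces. The \textit{weight} $w(\bc)$ is the size of the support $\supp(\bc)$.

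The minimum weight problem for the dual code was reduced to $k=1$ by Lavrauw, Storme and Van de Voorde \cite{LSV}, and it was solved for $q$ even in \cite{CKR}. We will use the following general bound.

\begin{result}[Bagchi and Inamdar {\cite[Theorem 3]{BI}}]\label{BI}
The minimum weight of $\cC^{(1)}_{\PG}(m,q)^\perp$ is at least $2\left(\frac{q^m-1}{q-1}\left(1-\frac1p\right)+\frac1p\right)$.
\end{result}

Csajb\'ok, Longobardi, Marino and Trombetti \cite{CLMT} improved this for $m>2$, and Adriaensen \cite{Adr} then reduced the problem to the plane. For planes of order $p^2$ see \cite{DBV}.

The best constructions \cite{KMM,LSV2,CLMT} come from linear sets. For an $\F_p$-subspace $U$ of $\F_q^{m+1}$, let $L_U$ be the set of points spanned by its non-zero vectors. If $|U|=pq^d$, we call $B=L_U$ a \textit{linear $d$-blocking set}. It meets every $k$-space in $1\bmod p$ points (see \cite{Pol}), and
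\begin{equation}\label{size}
q^d<|B|\le(1+2/p)q^d .
\end{equation}
Hence its characteristic vector $\chi_B$ is balanced, and $\chi_B-\chi_{B'}$ is a dual codeword. An $\F_\rho$-subspace of size $\rho q^d$, with $\F_\rho$ a subfield, also defines such a set, since any of its $\F_p$-subspaces of size $pq^d$ spans the same points.

It is natural to ask whether all light codewords come from these sets. For $q$ prime the words of minimum weight are known \cite{BI,LSV}, and in $\PG(2,p)$, $p\ge53$, the classification reaches weight $5p-36$ \cite{SzW,ASW}. For special $0$--$1$ vectors there are the results on multiple blocking sets in \cite{BSS}, and Sziklai's recent proof \cite{Sz26} that small minimal blocking sets of $\PG(2,q)$ are linear, apart from the exponents with $p^e\in\{3,4\}$. We know of no description of the light dual codewords for general odd $q$, even in the plane. Our main result gives one in large characteristic.

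\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $K\ge1$ and $p\ge CK^4$, and let $\bc$ be a non-zero balanced vector with $w(\bc)\le Kq^d$. Then there are linear $d$-blocking sets $B_1,\dots,B_t$ such that
\[
\supp(\bc)\subseteq B_1\cup\dots\cup B_t\qquad\text{and}\qquad \sum_{i=1}^t|B_i|\le w(\bc)+O(K^3q^d/p).
\]
\end{theorem}

All implied constants are absolute, and $C$ is taken large compared with them. In particular nothing depends on $h$, $m$ or $k$. The inequality shows that the $B_i$ are almost disjoint and almost contained in the support.

\begin{corollary}\label{cor}
Let $\bc$ be a non-zero codeword of $\cC^{(k)}_{\PG}(m,q)^\perp$.
\begin{enumerate}[\rm(1)]
\item If $p\ge CK^4$ and $w(\bc)\le Kq^d$, then $w(\bc)=(t+O(K^3/p))q^d$ for an integer $t\ge2$.
\item There is an absolute constant $C'$ such that, if $p\ge C'$ and $w(\bc)\le(3-C'/p)q^d$, then $\bc=\lambda(\chi_{B_1}-\chi_{B_2})$ for some $\lambda\in\F_p^*$ and linear $d$-blocking sets $B_1,B_2$.
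\end{enumerate}
\end{corollary}

In Section \ref{sec2} we attach a polynomial to a planar codeword, using the classical theory of Hankel determinants and apolarity. In Sections \ref{sec3} and \ref{sec4} we show that each of its factors comes from a linear set. For a single blocking set, Frobenius matrix formulas and inverse relations for a polynomial vector also appear in \cite{Sz26}; compare \eqref{top} below. Here the vector is only known to be algebraic, and no blocking set is available, so we do not use that theorem. Section \ref{sec5} treats all $m$ and $k$, with variance arguments of the kind used in \cite{Adr}. In Section \ref{sec6} we prove the corollary and give examples showing the limits of both statements.

We shall often use the following fact. If $0\le f\le M$ is a function on the points of a projective space and $\pi$ is a random subspace of given dimension, then
\begin{equation}\label{var}
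\operatorname{Var}(Y)\le M\,\mathbb E(Y),\qquad\text{where } Y=\textstyle\sum_{P\in\pi}f(P),
\end{equation}
because the events $P\in\pi$ are pairwise negatively correlated. We put $S=\supp(\bc)$ and $\delta=50K^3/p$, so that $K\delta\le 50/C$ is small.

\section{On the polynomial of a planar codeword}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we have $m=2$ and $|S|\le Kq$. Let $\Fb$ be the algebraic closure of $\F_q$. Points and lines of $\PG(2,q)$ are represented by fixed vectors of $\F_q^3$. We write $[a,b,c]$ for a determinant and $\propto$ for proportionality, and powers of vectors are taken coordinatewise. The letters $x,s,T$ denote triples of variables, and $\ell_P=x\cdot P$.

The threefold $\mathcal Y\colon s^{q/p}\cdot T=0$ in $\mathbb P^2\times\mathbb P^2$ is a $\mathbb P^1$-bundle over the $s$-plane, and every effective divisor on it is cut out by a bihomogeneous form. A component of a divisor is \textit{vertical} if it is a union of fibres.

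\begin{proposition}\label{omega}
There is a form $\Omega(s,T)$ of bidegree $(\kappa,\tau)$, whose divisor on $\mathcal Y$ has no vertical component, such that $1\le\tau\le3K$, $p\kappa\le\delta q$ and
\[
F(x):=\Omega(x^p,x\times x^q)=F_0(x)\prod_{P\in S}\ell_P,\qquad F_0\ne0,\quad \deg F_0\le 36K^3q/p .
\]
\end{proposition}

\begin{proof}
Counting on the lines through a point shows that $\sum c_P$ equals the common line sum. So $\sum c_P\ell_P^{q-1}$ vanishes on $\F_q^3$, and it is the zero form. Differentiating $p-1$ times gives $\sum c_Pf(P)\ell_P^{q-p}=0$ for every form $f(T)$ of degree $p-1$. Fix a linear form $o$ over $\Fb$ with no zero in $S$, and put $\mathbb L=\Fb(x)$. For forms $f\in\mathbb L[T]$ of degree $p-1$ define
\[
\Lambda(f)=\sum_{P\in S}c_P\,o(P)f(P)/\ell_P^{\,p}.
\]
As $x^q\cdot P=\ell_P^q$, the functional $\Lambda$ vanishes on the multiples of $x^q\cdot T$. Thus it is a functional on binary forms on the line $x^q\cdot T=0$. As coordinates on this line we use $\alpha=a\cdot T$ and $\beta=b\cdot T$, with general $a,b\in\Fb^3$. Put $\ell=x\cdot T$ and, for $2N<p$,
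\[
D_N=[a,b,x^q]^{-N(N+1)}\det\Big(\Lambda\big(\alpha^{i+j}\beta^{2N-i-j}\ell^{p-1-2N}\big)\Big)_{0\le i,j\le N}.
\]
By the change of basis formula, $D_N$ does not depend on $a,b$. Each $P$ contributes a matrix of rank one with denominator $\ell_P^{2N+1}$. Hence $D_N\prod_S\ell_P^{2N+1}$ is a polynomial. It is homogeneous of degree $(2N+1)(|S|-N-1)-qN(N+1)$, so $D_N=0$ for $N=\lceil2K\rceil$. Clearly $D_0\ne0$. Let $\tau\le 3K$ be least with $D_\tau=0$.

There is then a binary form $f(\alpha,\beta)$ of degree $\tau$, with one coefficient $1$, such that
\begin{equation}\label{ker}
\Lambda(fg\,\ell^{p-1-2\tau})=0\qquad(\deg g=\tau).
\end{equation}
Since $D_{\tau-1}\ne0$, the conditions $\Lambda(fg'\ell^{p-2\tau})=0$, $\deg g'=\tau-1$, already determine $f$ up to a scalar. Differentiate them with respect to $x_i$, for $g'$ with constant coefficients. By \eqref{ker}, the form $\partial f/\partial x_i$ satisfies the same conditions, so it is zero. Thus $f$ has coefficients in $\mathbb L^p$, homogeneous of degree $0$. Differentiating \eqref{ker} $p-1-2\tau$ times now gives
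\begin{equation}\label{apolar}
\Lambda(fg)=0\qquad(\deg g=p-1-\tau).
\end{equation}
With $s=x^p$, the form $f$ defines a divisor on the generic fibre of $\mathcal Y$. Let $\Omega$ cut out its closure. Then \eqref{apolar} holds for $\Omega(x^p,T)$ as well, and looking at the pole along $\ell_P$ we find $\ell_P\mid\Omega(x^p,P)$ for $P\in S$. On $\ell_P=0$ the vector $x\times x^q$ is a multiple of $P$. Hence $\ell_P\mid F$.

Next we bound $F_0$. Since $x^p$ and $x^q$ have zero derivatives,
\begin{equation}\label{taylor}
\Omega(x^p,z\times x^q)=\sum_{|\iota|=\tau}\frac{\partial^\iota F(x)}{\iota!}\,z^\iota .
\end{equation}
As there is no vertical component, $F\neq0$ and no irreducible factor of $F$ has multiplicity greater than $\tau$. By \eqref{apolar}, $\Lambda$ induces a functional on the algebra $\mathbb L^p[\alpha/\beta]/(f)$. Up to a factor in $\mathbb L^p$, the Gram determinant $D_{\tau-1}$ is therefore the $(p-2\tau+1)$-th power of the norm of $\ell/\beta$. Up to such a factor this norm is $F$, because $\ell$ vanishes at $T=x\times x^q$. So $D_{\tau-1}F^{2\tau-1}$ is a $p$-th power. It is a non-zero polynomial, divisible by $F_0$, of degree less than $2\tau\deg F$. Hence $\deg F_0\le2\tau^2\deg F/p$. This gives $\deg F\le2|S|$ and $\deg F_0\le36K^3q/p$.

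Finally, let $n_L=|S\cap L|$ for a line $L$, and suppose $\tau<n_L\le p-\tau$. Consider the valuation of $\mathbb L$ given by the multiplicity at $x=L$, and scale $f$ so that its reduction is non-zero. For $P\in S\cap L$, choose $g$ in \eqref{apolar} vanishing at all points of $S\cap L$ except $P$. It follows that the reduction of $f$ vanishes at $P$. This gives more than $\tau$ zeros, a contradiction. So either $n_L\le\tau$ or $n_L\le8(n_L-\mu)^2/p$, where $\mu\le K$ is the mean of $n_L$. Summing over $L$ and using \eqref{var}, we get $|S|\le\tau(q+1)+8|S|/p$. Therefore $p\kappa=|S|+\deg F_0-\tau(q+1)\le\delta q$.
\end{proof}

Fix a form $\Omega_1$ cutting out an irreducible component of this divisor. Write $\Omega_1(x^p,T)=\Psi(x^\rho,T)$, with $\rho=p^\epsilon$ as large as possible; take $\rho=p$ if $\Omega_1$ does not involve $s$. From now on $s=x^\rho$, $r=q/\rho$, and $(e,t)$ is the bidegree of $\Psi$. The form $\Psi$ cuts out an irreducible surface on $s^r\cdot T=0$. Let $\Gamma_P$ be the line $s\cdot P^\rho=0$, and let $S_\Psi$ be the set of $P\in S$ such that $\Psi(s,P)$ vanishes on $\Gamma_P$. Equivalently, $\ell_P$ divides $\Psi(x^\rho,x\times x^q)$. By Proposition \ref{omega} the sets $S_\Psi$ cover $S$, and
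\begin{equation}\label{data}
1\le t\le3K,\qquad e\le\delta r,\qquad |S_\Psi|\ge(t-\delta)q .
\end{equation}

\begin{proposition}\label{split}
Over the algebraic closure of $\Fb(s)$, the form $\Psi$ is a product of linear forms in $T$.
\end{proposition}

\begin{proof}
Assume $t\ge2$. Take $P\in S_\Psi$ and coordinates with $P=(0,0,1)$. On the line $x_2=0$ write $\Psi(x^\rho,T)=\sum_{j\ge1}\psi_j(T_0,T_1)T_2^{t-j}$, where the binary forms $\psi_j$ have coefficients of degree $\rho e$ in $x_0,x_1$. For a line $L$ through $P$, the polynomial $\Psi(x^\rho,x\times x^q)$ has multiplicity at least $|S_\Psi\cap L|$ at $x=L$. By \eqref{taylor}, applied to $\Psi$, each $\psi_j(-x_1^q,x_0^q)$ vanishes there to order at least $|S_\Psi\cap L|-t$. So does the resultant of $\psi_1$ and $\psi_2$. This resultant has degree $3\rho e\le3\delta q$, while
\[
\sum_{L\ni P}(|S_\Psi\cap L|-t)=|S_\Psi|+q-t(q+1)\ge(1-\delta)q-t .
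\]
Hence it is zero. The Hessian determinant $\mathcal H$ of $\Psi$ with respect to $T$, evaluated at $P$, is a constant multiple of this resultant. So $\mathcal H(s,P)$ vanishes on $\Gamma_P$.

The form $\mathcal H$ has bidegree $(3e,3t-6)$. If it did not vanish on the surface $\Psi=s^r\cdot T=0$, it would cut out a curve whose projection to the $s$-plane has degree at most $3t(t-2)r+6te<|S_\Psi|$. This is impossible, so $\mathcal H\in(\Psi,s^r\cdot T)$. Since $3e<r$, in fact $\Psi\mid\mathcal H$. Thus $\Psi=0$ is a plane curve over $\Fb(s)$, of degree less than $p$ and geometrically reduced, all of whose smooth points are flexes. It is therefore a union of lines.
\end{proof}

If $e=0$, it follows that $t=1$ and that $S_\Psi$ lies on a line of $\PG(2,q)$. In the next section we assume $e>0$, so that $r\ge p$.

\section{On the factors of the polynomial}\label{sec3}

Put $s=(1,s_1,s_2)$, $y=s^r$ and $\partial_a=\partial/\partial s_a$. By Proposition \ref{split}, $\Psi$ is proportional to the norm of a linear form $g\cdot T$. The ratios of the entries of $g$ generate a separable extension $E$ of $\Fb(s_1,s_2)$ of degree $t$. By the choice of $\rho$, they do not all lie in $E^p$. Our aim is to show that $t=1$ and to find the shape of $g$.

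A \textit{place} is a normalised discrete valuation $\nu$ of $E$ lying over an irreducible curve of the projective $s$-plane. Its degree is the degree of that curve times the residue degree. The \textit{height} of a non-zero vector $v$ over $E$ is
\[
\hgt(v)=-\sum_\nu\deg(\nu)\min_i\nu(v_i).
\]
The height of a polynomial or a matrix is that of its vector of coefficients. We recall the standard properties. The height is a non-negative integer, invariant under scaling, and zero only for multiples of constant vectors. We have $\hgt(v^p)=p\hgt(v)$ and $\hgt(s)=t$. It is additive on products of polynomials (Gauss's lemma), so $\hgt(g)=e$. A vector of forms of degrees $n,n',\dots$ in $v,v',\dots$ has height at most $n\hgt(v)+n'\hgt(v')+\cdots$. The same number bounds the number of places at which a single such form vanishes, unless its value is zero. Here, and in congruences at a place, vectors are scaled to be integral with non-zero reduction, unless a scaling has been specified.

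\begin{lemma}\label{heights}
\begin{enumerate}[\rm(1)]
\item If $\phi\in E[Y_0,Y_1,Y_2]$ is a non-zero form with $\hgt(\phi)<r$, then $\phi(y)\ne0$.
\item If $v$ has an entry $1$, then $v$ together with its partial derivatives of orders $1$ and $2$ has height at most $6t\hgt(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The norm of $\phi$ is proportional to a form whose coefficients are polynomials in $s$ of degree less than $r$. No cancellation can occur in it when $Y=s^r$.

(2) Replacing $v$ by $(1,\alpha)$, with $\alpha$ a general $\Fb$-linear combination of its entries, changes neither height. The minimal polynomial $\mu(s,Z)$ of $\alpha$ has degree at most $H=\hgt(v)$ in $s$ and at most $t$ in $Z$. Differentiate implicitly and multiply by $(\partial\mu/\partial Z)^3$. All entries become polynomials of degree at most $3H$ in $s$ and at most $3t$ in $\alpha$.
\end{proof}

For each $P\in S_\Psi$, Gauss's lemma gives a place $\nu_P$ over $\Gamma_P$ at which $g\cdot P\equiv0$. There we also have $y\cdot P\equiv0$ and $g^\rho\cdot P^\rho\equiv0$. We discard $\nu_P$ if $\Gamma_P$ is the line at infinity or if $\nu_P$ is ramified. Ramification occurs only along the discriminant of a general ratio of linear combinations of the entries of $g$, which has degree at most $2te$. The remaining places are called \textit{marked}; there are at least $2tq/3$ of them. Let $v_P\in\Fb^2$ be the direction of $\Gamma_P$. The valuation ring of a marked place $\nu_P$ is stable under $\partial_1$ and $\partial_2$, and its maximal ideal is stable under the derivative in the direction $v_P$.

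\begin{lemma}\label{direction}
If $u\in\mathbb P^1(E)$ reduces to $v_P$ at $tq/4$ or more marked places, then $\rho e\le12t(t+\hgt(u))$.
\end{lemma}

\begin{proof}
We may assume $\hgt(u)\le\rho e\le\delta q$. The vector $R=s\times(0,u_1,u_2)$ has height at most $t+\hgt(u)$, and it reduces to a multiple of $P^\rho$ at these places. So $g^\rho\cdot R$ vanishes at too many places, and $g^\rho\cdot R=0$. Scale $R$ to have an entry $1$. Then $g^\rho\cdot\partial_aR=0$. As $R\cdot s=0$, the vector $R$ is not defined over $E^p$, so $R\times\partial_aR\ne0$ for some $a$. This vector is proportional to $g^\rho$, and Lemma \ref{heights}(2) applies.
\end{proof}

Let $X_i=(1,X_{i1},X_{i2})$ be new variables. A bar denotes the substitution $X_i=s^{p^i}$. The monomials $s_1^as_2^b$ with $a,b<p^j$ form a basis of $E$ over $E^{p^j}$. Hence this substitution is injective on polynomials in $E^{p^j}[X_0,\dots,X_{j-1}]$ of degree less than $p$ in each $X_i$. A polynomial vector or matrix is \textit{primitive} if its entries have no common factor.

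\begin{definition}
An \emph{expansion of level $j$} is a primitive vector $G\in E^{p^j}[X_0,\dots,X_{j-1}]^3$, of degree at most $1$ in each $X_i$ and with one coefficient equal to $1$, such that $\bar G\propto g$.
\end{definition}

The field $E^{p^j}$ has the derivations $\alpha^{p^j}\mapsto(\partial_a\alpha)^{p^j}$. We apply them to coefficients and denote them by subscripts. Thus $G_v=v_1G_1+v_2G_2$ for a constant vector $v$.

\begin{lemma}\label{tangent}
Let $G$ be an expansion of level $j$ whose coefficients are integral at the marked place $\nu_P$. Then $G\cdot P\equiv0$ whenever $X_i\cdot P^{\rho p^i}=0$ for all $i$. Moreover, for $v=v_P^{p^j}$,
\[
\bar G\cdot P\equiv\bar G_v\cdot P\equiv\bar G_{vv}\cdot P\equiv0 .
\]
\end{lemma}

\begin{proof}
Parametrise $\Gamma_P$ as $s^\circ+z(0,v_P)$ and put $X_i=(s^\circ)^{p^i}+z_i(0,v_P^{p^i})$. Then $G\cdot P=\sum_I\beta_I^{p^j}\prod_{i\in I}z_i$, with each $\beta_I$ integral. In the residue field this vanishes for $z_i=z^{p^i}$, because $\bar G\propto g$. That field is separable over $\Fb(z)$, so all $\beta_I\equiv0$. These congruences may be differentiated in the direction $v_P$.
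\end{proof}

\begin{lemma}\label{step}
Let $G$ be an expansion of level $j$ and height $H$, where $p^j<r$ and $63tH<r$. Consider the rank of the vectors $\bar G,\bar G_1,\bar G_2$.
\begin{enumerate}[\rm(1)]
\item If the rank is $1$, then $G$ is an expansion of level $j+1$.
\item If the rank is $2$, then $\rho e\le12t(t+84t^2H)$. If also $j=0$, then $\rho\le180t^2$.
\item If the rank is $3$, there is an expansion $MX_j$ of level $j+1$ and height at most $25tH$. Here $M$ is a non-singular matrix involving only the variables in $G$, and $Ms^{p^j}$ is a scalar multiple of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $G\times G_a=0$. As $G$ is primitive, $G_a$ is a scalar multiple of $G$, and the coefficient $1$ forces $G_a=0$.

In the other cases $G$ has a non-constant coefficient, so $H\ge p^j$. By Lemma \ref{heights}(2), the vector formed by $1$ and all entries of $\bar G,\bar G_a,\bar G_{ab}$ has height at most $6tH+tp^j\le7tH$. Put
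\[
\xi_a(Y)=[Y,\bar G,\bar G_a],\qquad I(v)=[\bar G,\bar G_v,\bar G_{vv}].
\]
The coefficients of $G$ have at most $H$ poles. So by Lemma \ref{tangent}, at $tq/2$ or more marked places the vector $v=v_P^{p^j}$ satisfies
\begin{equation}\label{two}
v_1\xi_1(y)+v_2\xi_2(y)\equiv0,\qquad I(v)\equiv0 .
\end{equation}

(2) There is a unique $u\in\mathbb P^1(E)$ with $u_1\xi_1+u_2\xi_2=0$, and $\hgt(u)\le14tH$. By Lemma \ref{heights}(1), some $\xi_a(y)$ is non-zero, and it vanishes at no more than $2tr$ places. At the other places in \eqref{two}, $u$ reduces to $v_P^{p^j}$. If $j=0$, then $H=e$, and Lemma \ref{direction} gives $\rho\le180t^2$.

In general we apply Lemma \ref{direction} to a direction $u'$ of height at most $84t^2H$. If $u$ is constant, take $u'=u^{1/p^j}$. Otherwise write $u=(1:\beta^{p^i})$ with $\beta\notin E^p$. At the above places, apart from its poles, $\beta$ is congruent to a constant, so its derivative in the direction $v_P$ vanishes. Thus $u'=(\partial_2\beta:-\partial_1\beta)$ reduces to $v_P$ at all but $O(t^2H)$ of them.

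(3) The cubic form $\phi(Y)=I(\xi_2(Y),-\xi_1(Y))$ has height at most $63tH<r$, unless it is zero. By \eqref{two}, $\phi(y)$ vanishes at $tq/2>3tr+r$ places, so $\phi(y)=0$. By Lemma \ref{heights}(1), $\phi=0$. Since $\xi_1,\xi_2$ are independent, $I=0$, and therefore $[G,G_v,G_{vv}]=0$ for all $v$.

Put $\Delta=[G,G_1,G_2]\ne0$. Expressing $G_{ab}$ in the basis $G,G_1,G_2$, the last identity says that
\[
G_{ab}=\varphi_aG_b+\varphi_bG_a+\psi_{ab}G
\]
for some rational functions $\varphi_a,\psi_{ab}$. It follows that $\Delta_a=3\varphi_a\Delta$. Choose an integer $\sigma$ with $3\sigma\equiv-1\pmod p$ and put $G'=\Delta^\sigma G$. The identity holds for $G'$ too, and $[G',G'_1,G'_2]$ is a $p$-th power. Hence $G'_{ab}=\psi'_{ab}G'$. Comparing mixed third derivatives gives $\psi'_{ab}=0$. So $G'=Ms^{p^j}$, where $M$ has entries in $E^{p^{j+1}}(X_0,\dots,X_{j-1})$. It is proportional to the matrix with columns
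\[
\Delta G-s_1^{p^j}W_1-s_2^{p^j}W_2,\quad W_1,\quad W_2,\qquad\text{where } W_a=\Delta G_a+\sigma\Delta_aG .
\]
Rescale $M$ to be a primitive polynomial matrix with one coefficient $1$. Then it has degree at most $4$ in each $X_i$, and height at most $24tH+tp^j\le25tH$.

Now $Ms^{p^j}=\lambda G$ for a polynomial $\lambda$, and $\det M=\lambda^3\Delta$. Suppose $\lambda$ has an irreducible factor $\varpi$, normalised to have a coefficient $1$. The derivatives of $\det M$ vanish and its degrees are less than $p$, so the derivatives of $\varpi$ vanish. Then $\varpi$ divides $\lambda G$ and both $(\lambda G)_a$, hence it divides $M$, a contradiction. So $\lambda$ is a scalar, and $M$ has degree at most $1$ in each $X_i$. Finally, $MX_j$ is primitive because $M$ is primitive and non-singular.
\end{proof}

\begin{proposition}\label{multi}
We have $t=1$ and $q=\rho^n$ for an integer $n\ge2$. There is a primitive vector $G(Z_1,\dots,Z_{n-1})$ over $\Fb$, linear in each triple $Z_i$, with $G(s,s^\rho,\dots,s^{\rho^{n-2}})\propto g$. For each $i$ we have $G=A_iZ_i$, where $A_i$ is a non-singular matrix in the other variables.
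\end{proposition}

\begin{proof}
We construct expansions $G^{(j)}$ of heights $H_j$, for $p^j\le r$, by repeated use of Lemma \ref{step}. Thus $H_{j+1}\le25tH_j$. We start with $G^{(0)}=g$; here $63te<r$ by \eqref{data}. Rank $1$ is excluded by the choice of $\rho$, and rank $2$ by $p>180t^2$. So $G^{(1)}=AX_0$ with $A\in\mathrm{GL}_3(E^p)$.

By Lemma \ref{tangent}, at $tq/2$ or more marked places $A$ maps the line $\Gamma_P$ into the vectors orthogonal to $P$. At these places $[y,As,Ag^\rho]\equiv0$. Since $tr+2H_1+t+\rho e<tq/2$, this determinant is zero. Hence $A^{-1}y\times g^\rho$, which has entries in $E^p$, is orthogonal to $s$. So it vanishes:
\begin{equation}\label{top}
g^\rho\propto\adj(A)\,y .
\end{equation}
This gives $\rho e\le2H_1+tr$ and $tr\le\rho e+H_1$. As $H_1\le25te$, we obtain
\begin{equation}\label{e}
tr/2\le\rho e\le2tr .
\end{equation}

Suppose $G^{(j)}$ has been constructed, with $j\ge1$ and $p^j\le r$. We claim that
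\begin{equation}\label{bound}
H_j\le(25t)^\epsilon\cdot2tr/\rho\le50t^2r/p .
\end{equation}
For $j\le\epsilon$ this follows from \eqref{e}. Let $j>\epsilon$, and write $G^{(j)}=\mathbf AX_0$, so that $\bar{\mathbf A}\propto A$. For an expansion $G$, let $G^*$ be obtained by raising its coefficients to the power $\rho$ and replacing each $X_i$ by $X_{i+\epsilon}$. Both $\adj(\mathbf A)y$ and $G^{(j-\epsilon)*}$ are polynomial vectors in $X_0,\dots,X_{j-1}$ over $E^{p^j}$. By \eqref{top} their cross product vanishes after substitution, hence identically. The second vector is primitive, so the first is a polynomial multiple of it. Gauss's lemma gives
\[
\rho H_{j-\epsilon}\le2H_j+tr\le2(25t)^\epsilon H_{j-\epsilon}+tr .
\]
Thus $H_{j-\epsilon}\le2tr/\rho$, and \eqref{bound} follows.

If $p^j<r$, then by \eqref{bound} Lemma \ref{step} applies again. Its case (2) is excluded by \eqref{e} and \eqref{bound}, since $p\ge C(t/3)^4$. So the construction continues until $p^J=r$. The coefficients of $G=G^{(J)}$ are $r$-th powers and $H_J<r$, so they are constants. Hence $E=\Fb(s_1,s_2)$ and $t=1$.

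Write $G=\mathbf AX_0$. Now \eqref{top} gives the polynomial identity $\adj(\mathbf A)X_J\propto G^*$. A primitive vector involves a variable exactly when the projective point it defines depends on that variable. So $G$ involves $X_{J-\epsilon}$; and for $1\le j<J$ it involves $X_j$ if and only if $j\ge\epsilon$ and it involves $X_{j-\epsilon}$. Since it involves $X_0$, its variables are exactly $X_0,X_\epsilon,\dots,X_{J-\epsilon}$. Homogenise them and call them $Z_1,\dots,Z_{n-1}$. Each $A_i$ specialises to a multiple of a matrix $M$ from Lemma \ref{step}(3), so it is non-singular.
\end{proof}

\section{The linear sets of a planar codeword}\label{sec4}

\begin{proposition}\label{linear}
If $e>0$, there is an $\F_\rho$-subspace $U$ of $\F_q^3$ with $|U|=\rho q$ and $S_\Psi\subseteq L_U$.
\end{proposition}

\begin{proof}
Add a further triple $Z_n$, and read indices modulo $n$. Let $\mathcal G_P$ be the subspace defined by $Z_i\cdot P^{\rho^i}=0$ for all $i$. By Lemma \ref{tangent}, $G\cdot P$ vanishes on $\mathcal G_P$ for each marked $P$. We use the following observation twice: a multihomogeneous polynomial of degree at most $3$ in each $Z_i$ that vanishes on all these $\mathcal G_P$ is zero. Indeed, the substitution $Z_i=s^{\rho^{i-1}}$ is injective on such polynomials, and yields a form of degree at most $6r$ vanishing on more than $q/2$ lines.

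Let $G'$ be obtained by raising the coefficients of $G$ to the power $q$. The observation gives $[Z_n,G,G']=0$. So $G'=G$, since $G$ is primitive and has a coefficient $1$. Thus $G$ is defined over $\F_q$. Let $\theta$ raise coefficients to the power $\rho$ and replace each $Z_i$ by $Z_{i+1}$. Put
\[
T_0=Z_n\times G,\qquad T_i=\theta^iT_0,\qquad {\bf u}=(T_0,\dots,T_{n-1}).
\]
Then $Z_i\cdot T_i=0$, and $T_i$ is a multiple of $P^{\rho^i}$ on $\mathcal G_P$. For $1\le i<n$, the vector $A_i^\top T_0$ is also a multiple of $P^{\rho^i}$ on $\mathcal G_P$. By the observation it is proportional to $T_i$. Now
\[
A_i^\top T_0=\det(A_i)\,(A_i^{-1}Z_n)\times Z_i
\]
is primitive and bilinear as a polynomial in $Z_i,Z_n$. Hence the factor of proportionality does not involve $Z_n$, and
\begin{equation}\label{Ri}
T_i=R_i\,(Z_n\times G),\qquad R_i\in\mathrm{GL}_3\big(\Fb(Z_1,\dots,Z_{n-1})\big).
\end{equation}

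Let $\mathcal Z\subseteq\mathbb P^{3n-1}$ be the closure of the image of the rational map defined by ${\bf u}$ on $(\mathbb P^2)^n$. By \eqref{Ri}, the image point does not change when $Z_n$ moves on the line orthogonal to $T_0$. Applying $\theta$, the same is true when $Z_i$ moves on the line orthogonal to $T_i$. Moving the $Z_i$ one after another, we see that a general fibre contains an open part of a product of $n$ lines. So $\dim\mathcal Z\le n$.

For general fixed $Z_1,\dots,Z_{n-1}$, \eqref{Ri} shows that the image is a line of $\mathcal Z$ on which every $T_i$ is injective. Two distinct points of this line determine $Z_1,\dots,Z_{n-1}$, because $Z_i\cdot T_i=0$. Such pairs of points therefore form a family of dimension $2(n-1)+2=2n$. Hence $\dim\mathcal Z=n$, and two general points of $\mathcal Z$ lie on a line of $\mathcal Z$. So $\mathcal Z$ is a linear space.

The underlying vector space is spanned by the coefficients of ${\bf u}$. These lie in $\F_q^{3n}$ and are permuted by the semilinear map $(z_0,\dots,z_{n-1})\mapsto(z_{n-1}^\rho,z_0^\rho,\dots,z_{n-2}^\rho)$. By Galois descent, the space has a basis of fixed vectors $(a_j,a_j^\rho,\dots,a_j^{\rho^{n-1}})$, $0\le j\le n$. Let $U$ be the $\F_\rho$-span of $a_0,\dots,a_n$, which has dimension $n+1$.

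The coordinates of ${\bf u}$ in this basis solve the linear system with matrix $(Z_i\cdot a_j^{\rho^i})$, where $1\le i\le n$ and $0\le j\le n$. Substituting $Z_i=x^{\rho^i}$ shows that this matrix has rank $n$. As ${\bf u}$ is primitive and multilinear, its coordinates are the signed maximal minors, up to a constant. So Moore's determinant formula gives, up to non-zero constants,
\[
[x,x^q,G(x^\rho,\dots,x^{\rho^{n-1}})]=\det\big((x\cdot a_j)^{\rho^i}\big)_{0\le i,j\le n}=\prod_{\langle a\rangle_{\F_\rho}\subseteq U}x\cdot a .
\]
If $P\in S_\Psi$, then on the line $\ell_P=0$ the three vectors on the left are orthogonal to $P$. So $\ell_P$ divides the product, and $P\in L_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m=2$]
Every component of the divisor of $\Omega$ has degree $1$ in $T$. So there are $\tau$ components, counted with multiplicity, and they give linear blocking sets $B_1,\dots,B_\tau$ covering $S$. By Proposition \ref{omega} we have $|S|\ge\tau(q+1)-\deg F_0$. Hence \eqref{size} gives $\sum|B_i|\le|S|+\delta q$.
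\end{proof}

We call these sets the \textit{components} of $\bc$. The \textit{order} of a component $L_U$ is $\rho$, and the order of a line is $q$. For $\rho<q$, a line is \textit{simple} if it meets $U$ in a $2$-dimensional $\F_\rho$-space. The next lemma is a version of the count of $(\rho+1)$-secants in \cite{Sz08}.

\begin{lemma}\label{simple}
Let $L_U$ be a component of order $\rho<q$. With $O(q/\rho^2)$ exceptions, every $P\in L_U$ satisfies $|U\cap\F_qP|=\rho$, and all but $8q$ vectors of $U\setminus\F_qP$ lie on simple lines through $P$.
\end{lemma}

\begin{proof}
Since $|U|=\rho q$ and $|L_U|>q$, the first condition fails for $O(q/\rho^2)$ points. Substitute $Z_i=s^{\rho^{i-1}}$. Then $G=A_1s$ has degree at most $2r/\rho$, the entries of $A_1$ are polynomials in $s^\rho$, and $\det A_1$ vanishes on at most $6r/\rho$ lines $\Gamma_P$. Let $P$ be any other point, and choose the basis and coordinates so that $a_0=P=(0,0,1)$.

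By the description of ${\bf u}$ by minors, on $\Gamma_P$ we have $s^r\times G=\Phi P$, where $\Phi$ is a constant times the product of the forms $s\cdot a^\rho$ over the one-dimensional subspaces $\langle a\rangle$ of $U/\langle a_0\rangle$. Simple zeros of $\Phi$ correspond to simple lines. On $\Gamma_P$ we may write $G=(b_0,b_1,0)$ and $\Phi=s_0^rb_1-s_1^rb_0$. The Wronskian of $b_0,b_1$ is non-zero, since $A_1$ is invertible on $\Gamma_P$. It has degree less than $4r/\rho$, and vanishes to order at least $\mu-1$ at a $\mu$-fold zero of $\Phi$. So multiple zeros account for at most $8r/\rho$ linear factors of $\Phi$. Each factor corresponds to fewer than $\rho^2$ vectors.
\end{proof}

\section{\texorpdfstring{Codewords of $\PG(m,q)$}{Codewords of PG(m,q)}}\label{sec5}

By Result \ref{BI} and \eqref{size}, distinct linear $(m-1)$-blocking sets of $\PG(m,q)$ satisfy
\begin{equation}\label{meet}
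|B\cap B'|\le3q^{m-1}/p .
\end{equation}
We also need a standard fact from additive combinatorics, which goes back to Fournier \cite{Fou}.

\begin{lemma}\label{group}
Let $\emptyset\ne\cA\subseteq\F_q^{m+1}$, and suppose that $a+b\in\cA$ for all but a proportion $\eta\le1/100$ of the pairs $a,b\in\cA$. Then $U=\{v:|\cA\cap(\cA+v)|\ge0.9|\cA|\}$ is an $\F_p$-subspace, with $|U|\le|\cA|/0.9$ and $|U\cap\cA|\ge(1-20\eta)|\cA|$.
\end{lemma}

\begin{proof}
Let $V_i=\{v:|\cA\setminus(\cA+v)|\le i|\cA|/20\}$, so that $U=V_2$. Then $V_i\pm V_j\subseteq V_{i+j}$, and double counting gives $|V_i|\le|\cA|/(1-i/20)$. By Markov's inequality, $|V_1\cap\cA|\ge(1-20\eta)|\cA|$. If $v\in U+U$, then $V_1$ and $v+V_1$ both lie in $V_5$, so they intersect. Hence $v\in V_1-V_1\subseteq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k=1$]
Let $m\ge3$. Call a linear $(m-1)$-blocking set \textit{dense} if it contains at least $q^{m-1}/5$ points of $S$. By \eqref{meet} there are $t\le10K$ dense sets $B_i=L_{U_i}$. Put $S'=S\setminus\bigcup B_i$.

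\medskip\noindent\textit{Step 1: $|S'|\le q^{m-1}/100$.} Suppose not. The restriction of $\bc$ to a plane $\pi$ is balanced. We say that $O\in S\cap\pi$ is \textit{regular in $\pi$} if $|S\cap\pi|\le2Kq$, the point $O$ lies on exactly one component of this restriction, and it is not an exception in Lemma \ref{simple}. By the planar case and \eqref{var}, a random plane contains on average $O(\delta q)$ points of $S$ that are not regular in it. So at least half of the points of $S'$ are regular in at least $99.9\%$ of the planes through them. Fix such a point $O$.

Let $\F_\rho$ be a proper subfield. Call a line $L$ through $O$ a \textit{$\rho$-line} if it contains a subline $b_L$ of order $\rho$ with $O\in b_L$ and $|b_L\triangle(S\cap L)|\le\rho/4$. This subline is unique, as three points determine it. Let $Y_\rho$ be the number of $\rho$-lines in a random plane $\pi$ through $O$, and let $\mu_\rho$ be its mean. By \eqref{var} in the quotient space, $\operatorname{Var}(Y_\rho)\le\mu_\rho$.

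Suppose $O$ is regular in $\pi$, on the component $B$. For a line $L$ of $\pi$ through $O$, the sets $S\cap L$ and $B\cap L$ differ in at most $6K+z_L$ points, where
\[
z_L=|(B\setminus S)\cap L|+\sum_{B'\ne B}(|B'\cap L|-1),\qquad \sum_Lz_L=O(\delta q),
\]
and $B'$ runs over the other components. So they differ in at most $\rho/4$ points for all but $O(\delta q/\rho)$ lines $L$. By Lemma \ref{simple}, the following therefore holds up to $O(\delta q/\rho)$ exceptions. If $B$ has order $\rho$, the $\rho$-lines of $\pi$ are the simple lines through $O$, with $b_L=B\cap L$; otherwise there are no $\rho$-lines in $\pi$. Thus $\rho Y_\rho/q$ is $1+O(\delta)$ in the first case and $O(\delta)$ in the second.

Assume that $\mu_\rho\ge q/(2\rho)$ for some $\rho$. As $q/\rho\ge p$, Chebyshev's inequality shows that in at least $99.8\%$ of the planes $O$ is regular on a component of order $\rho$, and that $\rho\mu_\rho/q$ is within $0.02$ of $1$. For each $\rho$-line, take the unique $2$-dimensional $\F_\rho$-space that defines $b_L$ and contains the vector $O$. Let $\cA$ be the union of these spaces, with $\F_\rho O$ removed. Then $|\cA|/(\rho q^{m-1})$ is within $0.03$ of $1$.

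Two random vectors $a,b\in\cA$ span a plane together with $O$, except with probability $O(1/p)$. A plane occurs with probability proportional to $Y_\rho(Y_\rho-1)$. By the variance bound, this distribution is within total variation distance $O(p^{-1/2})$ of the uniform one. If $O$ is regular in $\pi$ on a component of order $\rho$, scale the subspace defining that component so that it contains the vector $O$. It then differs from the part of $\cA$ in $\pi$ by $O(\delta\rho q)$ vectors. Hence $a+b\in\cA$ with probability at least $0.99$.

Lemma \ref{group} gives a subspace $U$. It is $\F_\rho$-linear and contains $O$, since $\cA$ is invariant under $\F_\rho^*$ and under translation by $O$. Its size is a power of $p$, so it is $\rho q^{m-1}$. At least three quarters of the vectors of $\cA$ lie over $S$, so $L_U$ is dense. This contradicts $O\in S'$.

Therefore $\mu_\rho<q/(2\rho)$ for all $\rho$. By Chebyshev's inequality, $O$ is regular on a component of order $\rho$ with probability $O(\rho/q)$, and these probabilities sum to $O(1/p)$. So in at least $99\%$ of the planes through $O$, its component is a line. Such a line lies in no $B_i$, so it meets each $B_i$ in at most $2q/p$ points. Thus $O$ is on at least $0.9q^{m-2}$ lines having at least $0.9q$ points in $S'$.

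Let $W$ be the set of non-zero vectors over $S'$. What we have shown for half of the points of $S'$ gives at least $0.3|W|q^m$ pairs $a,b\in W$ with $a+b\in W$. The non-trivial Fourier coefficients of $W$ are the numbers $q|S'\cap\Pi|-|S'|$, with $\Pi$ a hyperplane. By Parseval's identity, the number of such pairs is at most
\[
|W|^3q^{-m-1}+|W|\,q\max_\Pi|S'\cap\Pi| .
\]
As $|W|\le Kq^m$, some hyperplane contains at least $q^{m-1}/5$ points of $S'$. That hyperplane is dense, a contradiction.

\medskip\noindent\textit{Step 2: $S'$ is empty.} Let $P\in S'$, and let $\pi$ be a random plane through $P$. Any other point lies in $\pi$ with probability at most $q^{2-m}$. Each $U_i$ has at least $pq$ vectors in $\pi$, and on average at most $pq+1$. By Markov's inequality we can choose $\pi$ so that
\[
|S\cap\pi|\le5Kq,\qquad |S'\cap\pi|\le q/10+1,
\]
and every $U_i$ has exactly $pq$ vectors in $\pi$. A component of $\bc|_\pi$ through $P$ then has at least $q/2$ points in $\bigcup B_i$. By \eqref{meet} it equals some $B_i\cap\pi$, which contradicts $P\in S'$.

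\medskip\noindent\textit{Step 3: the inequality.} Put $f=\sum\chi_{B_i}-\chi_S$, so that $0\le f\le t$. By \eqref{var}, \eqref{meet} and Markov's inequality, at least half of all planes $\pi$ have the following properties: $|S\cap\pi|\le2Kq$, and the sets $B_i\cap\pi$ are distinct linear blocking sets of $\pi$, each with at least $q/10$ points of $S$. By \eqref{meet} these sets are components of $\bc|_\pi$, so $\sum_{P\in\pi}f(P)=O(\delta q)$. By \eqref{var}, the mean of this sum over all planes is also $O(\delta q)$. Hence $\sum_Pf(P)=O(\delta q^{m-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k\ge2$]
Let $\phi\colon\F_q^{m+1}\to\F_q^{d+2}$ be a random surjective linear map. Given $j\le3$ independent vectors have dependent images with probability $O(q^{j-d-3})$. Summing the coordinates of $\bc$ over the points with the same image gives a vector $\phi(\bc)$ on $\PG(d+1,q)$. It is balanced with respect to lines and has weight at most $w(\bc)$.

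Choose $\phi$ so that its kernel misses $S$, only $O(K^2q^{d-1})$ points of $S$ share their image with another point of $S$, and only $O(K^3q^{2d})$ non-collinear triples of $S$ have collinear images. By the case $k=1$, the support of $\phi(\bc)$ is covered by linear $d$-blocking sets $L_{U_1'},\dots,L_{U_t'}$, where $t\le 2K$.

Let $\cA_i$ be the set of vectors $v$ with $\phi(v)\in U_i'$ that lie over a point of $S$ with unshared image. Then $\phi$ is injective on $\cA_i$, and its image contains all but a proportion $O(\delta)$ of $U_i'$. Take random $a,b\in\cA_i$. With probability $1-O(\delta)$, their images are independent over $\F_q$, we have $\phi(a+b)=\phi(v)$ for some $v\in\cA_i$, and each of the three image points carries only $p-1$ non-zero vectors of $U_i'$. A given triple of points arises in this way from at most $p-1$ pairs $(a,b)$. So the probability that $v\notin\langle a,b\rangle_{\F_q}$ is $O(K^3/p)$. Otherwise $v=a+b$.

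Lemma \ref{group} now gives a subspace $U_i$ of size $pq^d$ containing all but a proportion $O(\delta)$ of $\cA_i$. The sets $B_i=L_{U_i}$ cover all but $O(t\delta q^d)\le q^d/100$ points of $S$. By \eqref{size},
\[
\sum|B_i|\le\sum|L_{U_i'}|+2tq^d/p\le w(\bc)+O(\delta q^d).
\]

Suppose that $P\in S$ is not covered. Choose a new map $\phi$ whose kernel misses $S\cup\bigcup B_i$, and such that $P$ shares its image with no other point of this set. A random map fails with probability $O(K/q)$. Then $\phi(P)\in\supp\phi(\bc)$. So $\phi(P)$ lies on a linear $d$-blocking set almost contained in $\phi(S)$, and this set has at least $q^d/2$ points in $\bigcup\phi(B_i)$. By \eqref{meet} it equals some $\phi(B_i)$, contrary to the choice of $\phi$.
\end{proof}

\section{Consequences and examples}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B$ be a linear $d$-blocking set. A random $k$-space through a point $P$ contains any other given point with probability at most $q^{-d}$. By \eqref{size} and the $1\bmod p$ property, it meets $B$ in exactly one point with probability $1-O(1/p)$, whether or not $P\in B$. In particular, a dual codeword supported in $B$ is zero. So $t\ge2$ in Theorem \ref{main}, and (1) follows from \eqref{size}.

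For (2), take $K=3$. If $C'$ is large, then $t=2$. Let $P\in B_1\setminus B_2$. With probability $1-O(1/p)$, a $k$-space through $P$ meets $B_1$ only in $P$ and meets $B_2$ in a single point $Q$. Then $c_Q=-c_P$. Thus $\bc$ takes the value $-c_P$ on more than half of $B_2$. It follows that $\bc$ is a constant $\lambda$ on $B_1\setminus B_2$. By symmetry it is constant on $B_2\setminus B_1$, with value $-\lambda$. The dual codeword $\bc-\lambda(\chi_{B_1}-\chi_{B_2})$ is supported in $B_1$, so it is zero.
\end{proof}

The first example is modelled on the word of weight $3p-3$ in $\PG(2,p)$ found by Bagchi and by De Boeck and Vandendriessche; see \cite{ASW}.

\begin{example}\rm
Let $p\ge5$ and $(\lambda_0,\lambda_1,\lambda_2)=(1,-2,1)$. In a $(d+1)$-space of $\PG(m,q)$, give the point $(1,i,x_2,\dots,x_{d+1})$ the value $\lambda_i\operatorname{Tr}_{\F_q/\F_p}(x_2)$ for $i=0,1,2$. Give all other points the value $0$. The sum on every line of this subspace is zero, so we obtain a codeword of $\cC^{(k)}_{\PG}(m,q)^\perp$ of weight $(3-3/p)q^d$. It takes every value in $\F_p$. Hence Corollary \ref{cor}(2) is sharp apart from the value of $C'$. Also, the codeword in Theorem \ref{main} need not be a linear combination of the vectors $\chi_{B_i}$.
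\end{example}

\begin{example}\rm
The characteristic vector of a Hermitian curve of $\PG(2,p^2)$ is balanced and has weight $p^3+1$. The linear blocking sets of this plane are the lines and the Baer subplanes, and each contains at most $2p+1$ points of the curve. So Theorem \ref{main} fails when $K$ is of order $p$.
\end{example}

Our proof covers $K$ up to the order of $p^{1/4}$, and it gives nothing in small characteristic. We do not know whether the theorem remains true for $K$ up to a small constant times $p$.

\end{document}
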